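\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title[Normalized solutions beyond the threshold mass]{Mass-supercritical quasi-linear Schr\"odinger equations: uniqueness of ground states and solutions beyond the threshold mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$-\Delta u-\Delta(u^2)u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N$$
with prescribed mass $\int_{\R^N}u^2=a$, for $4+\frac4N<p<2\cdot2^*$. Jeanjean, Zhang and Zhong proved that energy ground states exist for all $a$ if $N\le4$, and exactly for $a\le a_0$ if $N\ge5$.

\textbf{Uniqueness.} We show that the energy ground state is the only positive solution of its mass, and that no positive solution has mass larger than $a_0$.

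\textbf{Existence for every mass.} For all $N\ge2$ and $a>0$ there are radial solutions with any sufficiently large number of nodes.

\textbf{Least energy solutions.} For $N\ge5$, the least energy among radial solutions is attained for every mass. The least energy among all solutions is attained for an unbounded set of masses. So least energy solutions do occur where ground states do not. We do not decide whether they occur for every $a>a_0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the standing waves $\psi=e^{i\lambda t}u(x)$ of
$$i\partial_t\psi+\Delta\psi+\Delta(|\psi|^2)\psi+|\psi|^{p-2}\psi=0,$$
a model used in plasma physics and for superfluid films, see \cite{CJS} and its bibliography. The profile $u$, which we take real-valued, satisfies
\begin{equation}\label{eq}
-\Delta u-\Delta(u^2)u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}
We work in
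$$X:=\Big\{u\in H^1(\R^N):\ V(u):=\int_{\R^N}u^2|\nabla u|^2\,dx<\infty\Big\}.$$
By a \emph{solution} we mean a function $u\in X\setminus\{0\}$ which solves Eq.\eqref{eq} weakly for some $\lambda\in\R$, called its multiplier.

When $\lambda$ is given, a change of unknown makes the problem semi-linear \cite{CJ,LWW}. Using it, Genoud and Rota Nodari \cite{GR} proved that for $N\ge2$ and $\lambda>0$ there is a unique positive solution $u_\lambda$. For $p\ge4+\frac4N$ they showed that $\|u_\lambda\|_2$ decreases when $\lambda$ is close to $0$. Its global behavior was left open.

Here $\lambda$ is unknown and we prescribe the mass,
\begin{equation}\label{mass}
m(u):=\|u\|_2^2=a .
\end{equation}
The associated energy is
$$I(u):=\frac12\|\nabla u\|_2^2+V(u)-\frac1p\|u\|_p^p .$$
For $p<4+\frac4N$ it is bounded from below at fixed mass, see \cite{CJS,JLW}. Throughout the paper we assume instead that
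$$4+\frac4N<p<2\cdot2^*,$$
where $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. Every solution satisfies the Pohozaev identity
$$P(u):=\|\nabla u\|_2^2+(N+2)V(u)-\frac{(p-2)N}{2p}\|u\|_p^p=0 .$$
Two levels are therefore of interest:
\begin{align*}
M_a&:=\inf\{I(u):\ u\in X\setminus\{0\},\ P(u)=0,\ m(u)\le a\},\\
E_a&:=\inf\{I(u):\ u\text{ is a solution},\ m(u)=a\}\ \ge\ M_a .
\end{align*}
A solution of mass $a$ is an \emph{energy ground state} if $I(u)=M_a$, and a \emph{least energy solution} if $I(u)=E_a$.

Li and Zou \cite{LZ} obtained ground states, and for $N=2,3$ infinitely many solutions, under the restriction $p<2^*$. Jeanjean, Zhang and Zhong \cite{JZZ} then settled the existence of energy ground states for all $N$ and $p$. They found a threshold mass $a_0$ when $N\ge5$. In \cite[Remark 2.4]{JZZ} they raised the question whether least energy solutions exist above it.

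Later, Gao and Zhang \cite{GZ1} proved that there are infinitely many radial solutions for $N=3,4$ and all $p$ in our range, see also \cite{GZ2}. Liu, Tang and Wu \cite{LTW} proved the $L^2$-compactness of sets of positive radial solutions with $\lambda=0$, for general nonlinearities and $N\ge5$.

As far as we know, three questions have remained unanswered.
\begin{itemize}
\item Is the energy ground state unique, and are there other positive solutions of the same mass?
\item Does Eq.\eqref{eq}-Eq.\eqref{mass} have a solution for every $a>a_0$?
\item Are there least energy solutions with $a>a_0$?
\end{itemize}
We answer the first two completely. The answer to the third is yes, for all $N\ge5$ and all $p$, and we obtain it for an unbounded set of masses.

\section{Main results}

\subsection{Uniqueness of energy ground states}
For $N\ge5$ we have $p>2^*$. In this case Eq.\eqref{eq} with $\lambda=0$ has exactly one positive radial solution $u_0\in X$, see \cite{GR} and \cite[Proposition 2.2]{JZZ}. We set
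$$a_0:=m(u_0),\qquad a^*:=\begin{cases}+\infty&\text{if }N\le4,\\ a_0&\text{if }N\ge5.\end{cases}$$
Our starting point is the following result.

\begin{proposition}[{\cite[Theorems 2.1 and 2.3]{JZZ}}]\label{known}
For $a\in(0,a^*)$ energy ground states exist. Each of them has constant sign and a positive multiplier.

If $N\ge5$, then $M_a\ge M_{a_0}>0$ for all $a$, with equality for $a\ge a_0$. For $a=a_0$ the energy ground states are the translates of $\pm u_0$, and for $a>a_0$ there are none.
\end{proposition}

We first show that these are all the solutions of constant sign.

\begin{theorem}\label{thA}
Let $N\ge1$.
\begin{itemize}
\item[(i)] The function $\mu(\lambda):=m(u_\lambda)$ satisfies $\mu'(\lambda)<0$ for all $\lambda>0$, and maps $(0,\infty)$ onto $(0,a^*)$.
\item[(ii)] If $a\in(0,a^*)$, or if $N\ge5$ and $a=a_0$, then Eq.\eqref{eq}-Eq.\eqref{mass} has exactly one positive solution up to translation. Up to translation and sign, it is the only energy ground state and the only least energy solution.
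\item[(iii)] If $N\ge5$ and $a>a_0$, every solution of mass $a$ changes sign.
\item[(iv)] $a\mapsto M_a$ is of class $C^2$ on $(0,a^*)$, with $M_a'=-\frac12\mu^{-1}(a)$ and $M_a''>0$.
\end{itemize}
\end{theorem}

\subsection{Solutions of every mass}
A \emph{node} of a radial function is a zero in the variable $r=|x|>0$.

\begin{theorem}\label{thB}
Let $N\ge2$, $a>0$, and let $k\ge0$ be an integer.
\begin{itemize}
\item[(i)] If $N\le4$, then Eq.\eqref{eq}-Eq.\eqref{mass} has a radial solution with exactly $k$ nodes and $\lambda>0$.
\item[(ii)] If $N\ge5$, the same holds whenever $a<c_0(k+1)$, where $c_0=c_0(N,p)>0$.
\item[(iii)] If $N\ge5$, the masses of the radial solutions with $k$ nodes form a bounded set.
\end{itemize}
For fixed $a$, the energies of the solutions in (i) and (ii) tend to $+\infty$ with $k$. In particular there are infinitely many solutions of every mass, and $E_a<\infty$.
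\end{theorem}

\subsection{Least energy solutions above the threshold}
For a subgroup $G$ of $O(N)$, let $E_a^G$ be the infimum of $I$ over the $G$-invariant solutions of mass $a$. It is finite by Theorem \ref{thB}. Let $\ell(G)\le\infty$ be the least cardinality of a $G$-orbit in $\R^N\setminus\{0\}$.

\begin{theorem}\label{thC}
Let $N\ge5$.
\begin{itemize}
\item[(i)] There is a sequence $a_j\to\infty$ such that Eq.\eqref{eq}-Eq.\eqref{mass} with $a=a_j$ has a least energy solution. Moreover $E_{a_j}/a_j\to0$.
\item[(ii)] $E_a^G$ is attained whenever $E_a^G<\ell(G)M_{a_0}$. In particular, for every $a>0$ the least energy among radial solutions of mass $a$ is attained.
\item[(iii)] $\inf_{a>a_0}E_a>E_{a_0}=M_{a_0}$, and $E_a\to\infty$ as $a\to\infty$.
\end{itemize}
\end{theorem}

The table collects these results for $N\ge2$. Solutions are counted up to translation.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
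\hline
Dimension&Mass&Positive solutions&Nodes&$E_a$ attained\\ \hline
$2\le N\le4$&$a>0$&one&every $k$&yes\\ \hline
$N\ge5$&$a\le a_0$&one&every large $k$&yes\\ \hline
$N\ge5$&$a>a_0$&none&every large $k$&for an unbounded set\\ \hline
\end{tabular}
\end{center}

\begin{remark}
One would like $E_a$ to be attained for every $a>a_0$. We do not prove this. By Lemma \ref{split}, it can fail only if a minimizing sequence splits into two or more solutions which move apart. Bumps of opposite signs can balance each other, as in \cite{MPW}, and we cannot exclude such a splitting at a given mass. In Theorem \ref{thC}(i) we avoid the difficulty by maximizing the quotient $m/I$, which a splitting cannot improve.
\end{remark}

\begin{remark}
Several of our tools are borrowed. Evaluating the second variation along dilations is a familiar device, used near $\lambda=0$ in \cite{LR,GR}. The shooting at fixed $\lambda$ follows McLeod, Troy and Weissler \cite{MTW}. Reaching a given mass by letting $\lambda$ vary along a set of solutions is the idea of the global branch approach of \cite{JZZ2}, where positive solutions are treated. Lemma \ref{split} is a concentration-compactness statement in the spirit of \cite{Lions}. Its particular feature is that no mass is lost even when $\lambda\to0$.
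\end{remark}

\section{Preliminaries}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $N$ and $p$.

\subsection{The semi-linear problem}
Let $\varphi$ be the odd solution of $\varphi'=(1+2\varphi^2)^{-1/2}$, $\varphi(0)=0$, and put $\tau(s):=s\varphi'(s)/\varphi(s)$. We use the following elementary properties, see \cite{CJ} and \cite[Section 3.2]{JZZ}:
\begin{gather*}
|\varphi(s)|\le\min\{|s|,2^{1/4}|s|^{1/2}\},\qquad |\varphi\varphi'|\le1,\qquad \tfrac12\le\tau\le1,\\
\tau(0^+)=1,\qquad\tau(+\infty)=\tfrac12,\qquad \varphi(s)\sim2^{1/4}s^{1/2}\ \text{ as }s\to+\infty.
\end{gather*}
Set
$$F_\lambda:=\frac1p|\varphi|^p-\frac\lambda2\varphi^2,\qquad f_\lambda:=F_\lambda'.$$
Then $|f_0(s)|\le\min\{|s|^{p-1},C|s|^{p/2-1}\}$, and $f_0(s)\sim2^{\frac{p-4}4}s^{p/2-1}$ as $s\to+\infty$.

A function $u\in X$ solves Eq.\eqref{eq} if and only if $v:=\varphi^{-1}(u)\in H^1(\R^N)$ solves
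\begin{equation}\label{dual}
-\Delta v=f_\lambda(v)\quad\text{in }\R^N,
\end{equation}
see \cite{CJ,LWW,GR}. The sign of $u$ plays no role here. Indeed, Eq.\eqref{eq} says that $z=u+\frac23u^3$ satisfies $\Delta z=2u|\nabla u|^2+\lambda u-|u|^{p-2}u\in L^1_{\rm loc}$, and Eq.\eqref{dual} is the chain rule for $v$ as a function of $z$.

Since $p/2<2^*$, such a $v$ is bounded, of class $C^2$, and tends to $0$ at infinity. From now on $u$ and $v$ are always related by $u=\varphi(v)$. Note that $\|\nabla v\|_2^2=\|\nabla u\|_2^2+2V(u)$.

\subsection{Integral identities}
Let $u$ be a solution. Let $w$ be $u$, or $u^\pm$, or the restriction of a radial $u$ to one of its nodal domains. Testing with $w$ gives
\begin{equation}\label{nehari}
\|\nabla w\|_2^2+4V(w)+\lambda m(w)=\|w\|_p^p .
\end{equation}
From $P(u)=0$ we get
\begin{equation}\label{energy}
I(u)=\frac{(p-2)N-4}{2(p-2)N}\|\nabla u\|_2^2+\frac{(p-4)N-4}{(p-2)N}V(u).
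\end{equation}
Both coefficients are positive. Hence, on the set of solutions, the quantities $I(u)$, $\|\nabla v\|_2^2$ and $\|u\|_p^p$ are comparable. The Nehari and Pohozaev identities for Eq.\eqref{dual} give
\begin{equation}\label{Q}
\int_{\R^N}Q_\lambda(v)\,dx=0,
\end{equation}
where
$$Q_\lambda(s):=NF_\lambda(s)-\frac{N-2}2sf_\lambda(s)=|\varphi|^p\Big(\frac Np-\frac{N-2}2\tau\Big)-\lambda\varphi^2\Big(\frac N2-\frac{N-2}2\tau\Big).$$

\begin{lemma}\label{sign}
Every solution has $\lambda\ge0$.
\end{lemma}
\begin{proof}
Eq.\eqref{nehari} and $P(u)=0$ give
$$(p-2)N\lambda\, m(u)=\big(2p-(p-2)N\big)\|\nabla u\|_2^2+2\big(4N-p(N-2)\big)V(u).$$
This is positive if $N\le2$. For $N\ge3$, write Eq.\eqref{dual} as $-\Delta v-Wv=-\lambda v$, where $W=(f_\lambda(v)+\lambda v)/v=O(v^2)$ belongs to $L^1\cap L^\infty$. Koch and Tataru \cite{KT} proved that $-\Delta-W$ has no positive eigenvalue if $W\in L^{(N+1)/2}(\R^N)$. Hence $\lambda\ge0$.
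\end{proof}

\begin{lemma}\label{basic}
Let $u$ be a solution and $\gamma:=\frac{4N-p(N-2)}{(p-4)N-4}>0$.
\begin{itemize}
\item[(i)] If $w\ne0$ is as in Eq.\eqref{nehari}, then $V(w)\ge c\,m(w)^{-\gamma}$. If $u$ is radial with $k$ nodes, then $I(u)\ge c(k+1)^{1+\gamma}m(u)^{-\gamma}$.
\item[(ii)] If $N\ge2$, there is $T=T(N,p)$ such that
$$I(u)\le C\int_{\{|v|\le T\}}|u|^p\,dx+C\lambda m(u).$$
\item[(iii)] If $N\ge2$, $\lambda\le1$ and $u$ is radial with $k$ nodes, then $m(u)\ge c_0(k+1)$, where $c_0=c_0(N,p)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Eq.\eqref{nehari}, Lemma \ref{sign} and the Gagliardo--Nirenberg inequality \cite[Lemma 4.2]{CJS},
$$V(w)\le\|w\|_p^p\le C\,m(w)^{\frac{4N-p(N-2)}{2(N+2)}}V(w)^{\frac{N(p-2)}{2(N+2)}}.$$
This gives the first bound. For the second, sum over the $k+1$ nodal domains and use the convexity of $s\mapsto s^{-\gamma}$.

(ii) Since $\tau(\infty)=\frac12$ and $\frac Np>\frac{N-2}4$, we can choose $T$ so that $\frac Np-\frac{N-2}2\tau(s)\ge c$ for $|s|>T$. The claim now follows from Eq.\eqref{Q}.

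(iii) By (ii) we have $I(u)\le Cm(u)$. Combine this with (i).
\end{proof}

\subsection{For $N\ge5$ the energy controls the mass}
Let $\Gamma=c_N|x|^{2-N}$ be the Newtonian kernel.

\begin{lemma}\label{bounds}
Let $N\ge5$ and $\Theta>0$. There is $C=C(N,p,\Theta)$ such that every solution with $I(u)\le\Theta$ satisfies
$$\|v\|_\infty+\|v\|_2+m(u)^{-1}+\lambda\le C.$$
Moreover, for each $\delta\in(0,1)$,
\begin{equation}\label{tail}
|v|\le C\,\Gamma*\mathbf 1_{\{|v|>\delta\}}+z_\delta,\qquad\text{with }\ \|z_\delta\|_2\le C\delta^{p-2^*}.
\end{equation}
\end{lemma}
\begin{proof}
By Eq.\eqref{energy}, $\|v\|_{2^*}\le C$. Since $\lambda\ge0$, Kato's inequality gives $-\Delta|v|\le|f_0(v)|$. Let $A=\|v\|_\infty$. The mean value inequality on a ball of radius $r$ around a maximum point of $|v|$ yields
$$A\le Cr^{-\frac{N-2}2}\|v\|_{2^*}+Cr^2A^{\frac p2-1}.$$
Take $r^2$ to be a small multiple of $A^{2-p/2}$. Then $A\le CA^{(p-4)(N-2)/8}$. The exponent is less than $1$, so $A\le C$.

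By the maximum principle, $|v|\le\Gamma*|v|^{p-1}$. Put $z_\delta:=\Gamma*(|v|^{p-1}\mathbf 1_{\{|v|\le\delta\}})$, so that the pointwise bound in Eq.\eqref{tail} holds. Since $N\ge5$, the exponent $s=\frac{2N}{N+4}$ exceeds $1$, and convolution with $\Gamma$ maps $L^s$ into $L^2$. By H\"older's inequality and $p>2^*$,
$$\|z_\delta\|_2\le C\big\||v|^{p-2}\mathbf 1_{\{|v|\le\delta\}}\big\|_{N/2}\|v\|_2\le C\delta^{p-2^*}\|v\|_{2^*}^{2^*-2}\|v\|_2 .$$
Also $|\{|v|>\delta\}|\le C\delta^{-2^*}$. Hence
$$\|v\|_2\le C\delta^{-2^*/s}+C\delta^{p-2^*}\|v\|_2.$$
We know that $\|v\|_2$ is finite, so a small $\delta$ gives $\|v\|_2\le C$. Eq.\eqref{tail} follows.

Finally, Lemma \ref{basic}(i) bounds $m(u)$ from below, and $\lambda m(u)\le\|u\|_p^p\le C$.
\end{proof}

\section{Positive solutions and proof of Theorem \ref{thA}}

\subsection{The case $\lambda>0$}
For $N\ge2$ we use the following facts from \cite[Theorems 1.1--1.3 and Section 3]{GR}, where the exponent is our $p-1$.
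\begin{itemize}
\item For each $\lambda>0$, Eq.\eqref{dual} has a unique positive solution $v_\lambda$ up to translation. It is radial and decays exponentially with its derivatives.
\item The operator $L_\lambda:=-\Delta-f_\lambda'(v_\lambda)$ has no radial kernel, and $\lambda\mapsto v_\lambda$ is $C^1$ with values in $H^1(\R^N)$.
\item If $N\ge5$, then $\mu(\lambda)\to a_0$ as $\lambda\to0^+$.
\end{itemize}
For $N=1$ the positive even solution is found by quadrature. The function $v_\lambda'$ is odd, has a single zero, and lies in the kernel of $L_\lambda$. So $0$ is the second eigenvalue of $L_\lambda$, and there is no even kernel. The $C^1$ dependence then follows from the implicit function theorem.

\begin{lemma}\label{mono}
$\mu'(\lambda)<0$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
The operator $L_\lambda$ is the Hessian at $v_\lambda$ of
$$J(v):=\frac12\|\nabla v\|_2^2-\int_{\R^N}F_\lambda(v)\,dx=I(u)+\frac\lambda2m(u).$$
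It has at most one negative eigenvalue. For $N=1$ we have just seen this. For $N\ge2$, the results of \cite{BL,BGK} and uniqueness show that $v_\lambda$ minimizes $J$ on the hypersurface $\{v\ne0:\int F_\lambda(v)=\int F_\lambda(v_\lambda)\}$, so the Hessian is non-negative on a hyperplane.

The essential spectrum of $L_\lambda$ is $[\lambda,\infty)$ and there is no radial kernel. By the min-max principle, there is no two-dimensional subspace of $H^1_{\rm rad}$ on which $\langle L_\lambda\cdot,\cdot\rangle\le0$.

Let $\dot v:=\partial_\lambda v_\lambda$. Then $L_\lambda\dot v=-\varphi(v_\lambda)\varphi'(v_\lambda)\neq0$, and so
$$\mu'(\lambda)=-2\langle L_\lambda\dot v,\dot v\rangle.$$
Consider the $C^2$ curve $v^{(t)}:=\varphi^{-1}(t^{N/2}u_\lambda(t\,\cdot))$ in $H^1_{\rm rad}$, and let $\eta$ be its velocity at $t=1$. The mass is constant along this curve, hence $\langle L_\lambda\dot v,\eta\rangle=0$. With $\sigma=\frac{(p-2)N}2>N+2$ we have
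$$J(v^{(t)})=\frac{t^2}2\|\nabla u_\lambda\|_2^2+t^{N+2}V(u_\lambda)-\frac{t^\sigma}p\|u_\lambda\|_p^p+\frac\lambda2\mu(\lambda).$$
Differentiate twice at $t=1$, and use $J'(v_\lambda)=0$ and $P(u_\lambda)=0$. This gives
$$\langle L_\lambda\eta,\eta\rangle=-(\sigma-2)\|\nabla u_\lambda\|_2^2-(N+2)(\sigma-N-2)V(u_\lambda)<0 .$$
In particular $\dot v$ and $\eta$ are linearly independent. If $\langle L_\lambda\dot v,\dot v\rangle\le0$, the form would be non-positive on their span, which is impossible. Hence $\mu'(\lambda)<0$.
\end{proof}

\subsection{The case $\lambda=0$}
\begin{lemma}\label{zero}
If $u$ is a positive solution with $\lambda=0$, then $N\ge5$ and $u$ is a translate of $u_0$.
\end{lemma}
\begin{proof}
The function $v$ is positive and superharmonic. So it is constant if $N\le2$, and $v\ge c(1+|x|)^{2-N}$ for some $c>0$ if $N\ge3$. As $v\in L^2$, we get $N\ge5$.

It remains to show that $v$ is radial. We use moving planes in integral form, as in \cite{Te}. Let $v^t(x):=v(2t-x_1,x')$ and $w_t:=(v-v^t)^+\mathbf 1_{\{x_1>t\}}$. We have $f_0'(s)\le Cs^{p-2}$ for $s>0$. Testing with $w_t$ and using Sobolev's inequality,
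$$\|\nabla w_t\|_2^2\le C\|v^{p-2}\|_{L^{N/2}(\{w_t>0\})}\|\nabla w_t\|_2^2 .$$
Since $v^{p-2}\in L^{N/2}(\R^N)$, it follows that $w_t=0$ for large $t$.

Let $t_0$ be the least number such that $w_t=0$ for all $t\ge t_0$. It is finite because $v$ is positive and vanishes at infinity. Suppose $v\not\equiv v^{t_0}$. Then $v<v^{t_0}$ in $\{x_1>t_0\}$ by the strong maximum principle. By dominated convergence, the $L^{N/2}$ norm above tends to $0$ as $t\to t_0$. So $w_t=0$ for $t$ near $t_0$, a contradiction.

Thus $v$ is symmetric about a hyperplane in every direction, and hence radial about some point.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thA}:}
By Proposition \ref{known}, the range of $\mu$ contains $(0,a^*)$. If $N\ge5$, Lemma \ref{mono} gives $\mu<\mu(0^+)=a_0$. This proves (i).

A non-negative solution is positive by the strong maximum principle. By Lemmas \ref{sign} and \ref{zero}, it is a translate of some $u_\lambda$ with $\lambda>0$, or of $u_0$. These functions have distinct masses, none exceeding $a^*$. Together with Proposition \ref{known}, this gives (ii) and (iii).

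Finally $M_{\mu(\lambda)}=I(u_\lambda)$. Since $J'(v_\lambda)=0$, we have $\frac d{d\lambda}I(u_\lambda)=-\frac\lambda2\mu'(\lambda)$. So (iv) follows from (i).\hfill$\Box$

\section{Radial solutions and proof of Theorem \ref{thB}}

\subsection{The shooting problem}
Let $N\ge2$. For $\alpha>0$ and $\lambda\ge0$, let $v$ solve
\begin{equation}\label{ivp}
v''+\frac{N-1}rv'+f_\lambda(v)=0,\qquad v(0)=\alpha,\quad v'(0)=0 .
\end{equation}
The function $H:=\frac12v'^2+F_\lambda(v)$ satisfies
\begin{equation}\label{H}
H'=-\frac{N-1}rv'^2,\qquad (r^{2N-2}H)'=(2N-2)r^{2N-3}F_\lambda(v).
\end{equation}
So $v$ is global and bounded, and $|v|\le\alpha$ if $F_\lambda(\alpha)\ge0$. The zeros of $v$ are simple, and there are none once $H<0$.

For $\lambda>0$ let $s_\lambda$ be the positive zero of $f_\lambda$. On $[-s_\lambda,s_\lambda]$ we have $F_\lambda(s)\le-c_\lambda s^2$, with $c_\lambda>0$ locally uniform in $\lambda$. Hence
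\begin{equation}\label{speed}
H\ge0\ \text{ and }\ |v|\le s_\lambda\quad\Longrightarrow\quad v'\ne0\ \text{ and }\ v'^2\ge2c_\lambda v^2 .
\end{equation}

Suppose that $\lambda\ge0$, that $H\ge0$ everywhere, and that $v$ has finitely many zeros. Every critical point of $v$ is then a strict local maximum of $|v|$, so $v$ is eventually monotone. Its limit $l$ satisfies $f_\lambda(l)=0\le F_\lambda(l)$, so $l=0$. Therefore $v$ and $H$ tend to $0$. If $\lambda>0$, they do so exponentially, by Eq.\eqref{speed} and Eq.\eqref{ivp}.

We split the quadrant $\{\alpha>0,\ \lambda>0\}$ into three sets:
\begin{itemize}
\item $Z_k$, where $v$ has exactly $k$ zeros and $H\ge0$ everywhere;
\item $U_k^+$, where $v$ has at least $k+1$ zeros;
\item $U_k^-$, the rest.
\end{itemize}
By the above, $Z_k$ parametrizes the radial solutions with $k$ nodes, $u(0)>0$ and $\lambda>0$. If $\alpha\le s_\lambda$, then $H(0)<0$ and $(\alpha,\lambda)\in U_k^-$.

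\begin{lemma}\label{large}
For every $k$ there is $C_k$ such that $v$ has at least $k+1$ zeros whenever $\lambda\ge0$ and $\alpha\ge C_k(1+\lambda)^{2/(p-2)}$.
\end{lemma}
\begin{proof}
Suppose that $\alpha_n(1+\lambda_n)^{-2/(p-2)}\to\infty$, and put $w_n(r):=\alpha_n^{-1}v_n(\alpha_n^{-(p-4)/4}r)$. For large $n$ we have $|w_n|\le1$ and $-\Delta w_n=\alpha_n^{1-p/2}f_{\lambda_n}(\alpha_nw_n)$.

Since $|\varphi\varphi'|\le1$, this nonlinearity converges uniformly on $[-1,1]$ to $2^{\frac{p-4}4}|w|^{\frac p2-2}w$. So $w_n$ converges in $C^1_{\rm loc}$ to the radial solution of the corresponding Lane--Emden equation with $w(0)=1$. As $2<p/2<2^*$, it is classical that this solution has infinitely many zeros, all simple (cf. \cite{MTW}). Hence the number of zeros of $v_n$ tends to infinity.
\end{proof}

\begin{lemma}\label{open}
The sets $U_k^\pm$ are open, and the mass $m(\varphi(v))$ is continuous on $Z_k$.
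\end{lemma}
\begin{proof}
The set $U_k^+$ is open because zeros are simple. Consider a point at which $v$ has $j\le k$ zeros. If $H(R)<0$ for some $R$, then nearby solutions also have $H(R)<0$ and exactly $j$ zeros. So a neighborhood lies in $U_k^-$.

Otherwise the point is in $Z_j$. Given $\varepsilon>0$, choose $R\ge1$ beyond the last zero, with $|v(R)|<s_\lambda/2$ and $RH(R)<\varepsilon$. In a small neighborhood these inequalities persist, and $v$ has exactly $j$ zeros in $[0,R]$. We claim that, if $\varepsilon$ is small, the solutions in this neighborhood satisfy
\begin{equation}\label{trap}
|v(r)|<s_\lambda\quad\text{for all }r\ge R\text{ with }H(r)\ge0 .
\end{equation}
If not, let $r_1>R$ be the first point with $|v(r_1)|=s_\lambda$. Then $H(r_1)\ge0$, and $F_\lambda(v)\le0$ on $[R,r_1]$. Now $|v'|$ is bounded, locally uniformly in $(\alpha,\lambda)$. So before $r_1$ there is an interval of length bounded from below on which $s_\lambda/2\le|v|\le s_\lambda$. By Eq.\eqref{H},
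$$0\le r_1^{2N-2}H(r_1)\le R^{2N-3}(\varepsilon-c'),$$
where $c'>0$ does not depend on $R$ or $\varepsilon$. This is false for $\varepsilon<c'$, which proves the claim.

By Eq.\eqref{speed} and Eq.\eqref{trap}, $v$ is strictly monotone on $\{r\ge R:H\ge0\}$. So it has at most $j+1$ zeros. If $H\ge0$ everywhere, then $v$ tends monotonically to $0$ on $[R,\infty)$, and so has exactly $j$ zeros.

If $j<k$, it follows that the neighborhood lies in $U_k^-$. If $j=k$, then Eq.\eqref{speed} and Eq.\eqref{trap} give a uniform exponential decay at the nearby points of $Z_k$. This yields the continuity of the mass.
\end{proof}

The set $Z_k$ is therefore relatively closed in the quadrant. By connectedness, it meets every half-line $\lambda=\text{const}>0$.

\subsection{The mass for large and small $\lambda$}
\begin{lemma}\label{infty}
On $Z_k\cap\{\lambda\ge1\}$ we have $m(u)\le C_k\lambda^{-\frac{(p-4)N-4}{2(p-2)}}$.
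\end{lemma}
\begin{proof}
Let $\epsilon:=\lambda^{-2/(p-2)}\le1$ and $\theta:=\lambda^{-\frac{p-4}{2(p-2)}}$. Define $\bar u(r):=\epsilon^{1/2}u(\theta r)$ and $\bar v(r):=\epsilon v(\theta r)$. Then
$$\bar v=\int_0^{\bar u}\sqrt{\epsilon+2t^2}\,dt,\qquad-\Delta\bar v=\frac{|\bar u|^{p-2}\bar u-\bar u}{\sqrt{\epsilon+2\bar u^2}},\qquad m(u)=\lambda^{-\frac{(p-4)N-4}{2(p-2)}}\|\bar u\|_2^2 .$$
By Lemma \ref{large}, $|\bar u|\le C_k$. We must bound $\|\bar u\|_2$ independently of $\epsilon$.

The function $h:=\frac12\bar v'^2+\frac1p|\bar u|^p-\frac12\bar u^2$ satisfies
$$h(r)=(N-1)\int_r^\infty\frac{\bar v'(s)^2}s\,ds>0.$$
Fix $b$ with $1<b^{p-2}<p/2$. Then $\bar u(0)>b$, and we have two estimates.
\begin{itemize}
\item[(a)] Where $|\bar u|\le b$, we have $\bar u'^2\ge c\bar v'^2\ge c(h+\bar u^2)$.
\item[(b)] Where $|\bar u|\ge b$, we have $|\bar v|\le\sqrt3\,\bar u^2$. As $p>4$, this gives $-\Delta\bar v/\bar v\ge c$. By Sturm comparison with a Bessel function, each interval on which $|\bar u|\ge b$ has length at most $C$.
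\end{itemize}

Let $\rho$ be the last point with $|\bar u(\rho)|=b$. By (a),
\begin{equation}\label{exp}
|\bar u(r)|\le be^{-c(r-\rho)}\quad\text{for }r\ge\rho .
\end{equation}
So $|\bar u|$ falls from $b$ to $1$ within $[\rho,\rho+C]$, and $|\bar v|$ falls by at least $b-1$. By the Cauchy--Schwarz inequality, $h\ge h(\rho)\ge c/(1+\rho)$ on $[0,\rho]$.

By (a), $[0,\rho]$ consists of $k+1$ intervals on which $|\bar u|\ge b$, and of $k$ intervals on which $\bar u$ moves monotonically between $b$ and $-b$. Each of the latter has length at most
$$C\int_{-b}^b\frac{dt}{\sqrt{h(\rho)+t^2}}\le C\log(2+\rho).$$
Together with (b), this gives $\rho\le C(k+1)\log(2+\rho)$, so $\rho\le C_k$. Now Eq.\eqref{exp} shows that $\|\bar u\|_2\le C_k$.
\end{proof}

\begin{lemma}\label{small}
Let $2\le N\le4$. If $(\alpha_n,\lambda_n)\in Z_k$ and $\lambda_n\to0$, then $m(u_n)\to\infty$.
\end{lemma}
\begin{proof}
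Suppose that $m(u_n)\le a$ along a subsequence. By Lemma \ref{large}, $\alpha_n$ is bounded. By Lemma \ref{basic}(i),
$$c\,a^{-\gamma}\le\|u_n\|_p^p\le\alpha_n^{p-2}a.$$
So we may assume that $\alpha_n\to\alpha>0$. The solution $v$ of Eq.\eqref{ivp} with data $(\alpha,0)$ has at most $k$ zeros, and it belongs to $L^2(\R^N)$ by Fatou's lemma.

Say $v>0$ for large $r$. There $r^{N-1}v'$ is decreasing, and it must become negative. Hence $v(r)\ge c'\int_r^\infty s^{1-N}ds$ for large $r$, with $c'>0$. For $N\le4$ this contradicts $v\in L^2(\R^N)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thB}:}
(i) and (ii). There is $\lambda_1>0$ such that $m>a$ on $Z_k\cap\{\lambda=\lambda_1\}$. For $N\le4$ this follows from Lemma \ref{small}. For $N\ge5$ we take $\lambda_1=1$ and use Lemma \ref{basic}(iii). By Lemma \ref{infty}, there is $\lambda_2>\lambda_1$ such that $m<a$ on $Z_k\cap\{\lambda=\lambda_2\}$.

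By Lemma \ref{large}, we can choose a rectangle $\mathcal R=[\alpha_1,\alpha_2]\times[\lambda_1,\lambda_2]$ whose side $\alpha=\alpha_1$ lies in $U_k^-$ and whose side $\alpha=\alpha_2$ lies in $U_k^+$. By Lemma \ref{open}, $Z:=Z_k\cap\mathcal R$ is compact and non-empty.

Define $g_1:=\pm\operatorname{dist}(\cdot,Z)$ on $U_k^\pm\cap\mathcal R$, and $g_1:=0$ on $Z$. This function is continuous and vanishes exactly on $Z$. By Tietze's theorem, applied first on the two horizontal sides, $m-a$ extends from $Z$ to a continuous function $g_2$ on $\mathcal R$ which is positive for $\lambda=\lambda_1$ and negative for $\lambda=\lambda_2$.

By the Poincar\'e--Miranda theorem, $g_1$ and $g_2$ have a common zero. It is a point of $Z_k$ with mass $a$. The statement on the energies follows from Lemma \ref{basic}(i).

(iii) Suppose that $u_n$ are radial solutions with $k$ nodes, $u_n(0)>0$ and $m(u_n)\to\infty$. By Lemmas \ref{sign}, \ref{large} and \ref{infty}, we may assume that $(\alpha_n,\lambda_n)\to(\alpha,\lambda)$. If $\lambda>0$, then $\alpha\ge s_\lambda$ and $(\alpha,\lambda)\in Z_k$, which contradicts the continuity of the mass. So $\lambda=0$. The limit of $v_n$ is then zero or has at most $k$ zeros. In both cases its function $H$ tends to $0$.

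Since $p>2^*$ and $\tau(0^+)=1$, there is $\delta>0$ such that $Q_{\lambda_n}(s)\le-c|\varphi(s)|^p$ for $|s|\le\delta$. Choose $R$ with $H(R)<F_0(\delta)$. For large $n$ we have $H_n(R)<F_{\lambda_n}(\delta)$, and so $|v_n|<\delta$ on $[R,\infty)$. On $[0,R]$ the functions $v_n$ are uniformly bounded.

Eq.\eqref{Q} now shows that $\|u_n\|_p$ is bounded. So $I(u_n)$ is bounded, and by Lemma \ref{bounds} so is $m(u_n)$. This is a contradiction.\hfill$\Box$

\section{Least energy solutions and proof of Theorem \ref{thC}}

In this section $N\ge5$. By Proposition \ref{known}, every solution has energy at least $M_{a_0}$.

\subsection{Sequences of bounded energy}
\begin{lemma}\label{split}
Let $u_n$ be solutions with bounded energy. Along a subsequence, there are $\ell\ge1$ solutions $w_1,\dots,w_\ell$ with a common multiplier, and points $x_n^j$ with $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, such that
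$$u_n-\sum_{j=1}^\ell w_j(\cdot-x_n^j)\to0\quad\text{in }L^2(\R^N)\cap L^\infty(\R^N).$$
Moreover
\begin{equation}\label{sum}
\sum_{j=1}^\ell m(w_j)=\lim_{n\to\infty} m(u_n),\qquad\sum_{j=1}^\ell I(w_j)\le\liminf_{n\to\infty} I(u_n).
\end{equation}
\end{lemma}
\begin{proof}
Constants may depend on the energy bound. By Lemma \ref{bounds} we may assume that $\lambda_n\to\lambda$. By the same lemma and elliptic estimates, any sequence of translates of $v_n$ is precompact in $C^2_{\rm loc}$. Its limits belong to $H^1$ and solve Eq.\eqref{dual}. There is a non-zero limit, since
$$c\le\|u_n\|_p^p\le C\|v_n\|_\infty^{p-2}.$$

Suppose that $u_n(\cdot+x_n^j)\to w_j\neq0$ locally, for mutually diverging sequences $x_n^j$. By Eq.\eqref{energy} and Fatou's lemma, the inequality in Eq.\eqref{sum} holds. As $I(w_j)\ge M_{a_0}$, the number of such sequences is bounded. Passing to subsequences finitely many times, we obtain a family $x_n^1,\dots,x_n^\ell$ which cannot be enlarged along any further subsequence.

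Let $\Omega_{n,R}:=\R^N\setminus\bigcup_jB_R(x_n^j)$. For each $\delta\in(0,1)$ there is $R$ such that $|v_n|\le\delta$ in $\Omega_{n,R}$ for all large $n$. Otherwise the family could be enlarged. This gives the convergence in $L^\infty$. It also turns Eq.\eqref{tail} into
$$|v_n(x)|\le C_\delta\sum_{j=1}^\ell(1+|x-x_n^j|)^{2-N}+z_{n}(x),\qquad\|z_n\|_2\le C\delta^{p-2^*}.$$
Since $N\ge5$, the function $(1+|x|)^{2-N}$ is in $L^2(\R^N)$. Hence
$$\lim_{S\to\infty}\limsup_{n\to\infty}\|u_n\|_{L^2(\Omega_{n,S})}\le C\delta^{p-2^*}.$$
As $\delta$ is arbitrary, the left side is $0$. With the local convergence, this proves the convergence in $L^2$ and the equality in Eq.\eqref{sum}.
\end{proof}

\subsection{Solutions with much more mass than energy}
\begin{lemma}\label{ratio}
If $u_n$ are radial solutions with $\lambda_n\to0$ and $m(u_n)\to\infty$, then $I(u_n)/m(u_n)\to0$.
\end{lemma}
\begin{proof}
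Write $m_n=m(u_n)$ and fix $\delta\in(0,1)$. Let $\rho_n$ be the largest radius at which $|v_n|=\delta$, with $\rho_n=0$ if there is none. By Lemma \ref{basic}(ii),
$$I(u_n)\le C(\delta^{p-2}+\lambda_n)m_n+C\rho_n^N .$$
As $\delta$ is arbitrary, it suffices to prove that $\rho_n^N=o(m_n)$. For this we may assume that $\rho_n\to\infty$.

Let $\sigma_n:=-\min F_{\lambda_n}$, which tends to $0$, and put $\tilde H_n:=H_n+\sigma_n$. By Eq.\eqref{H}, $\tilde H_n$ is non-increasing. It also satisfies
$$(r^{2N-2}\tilde H_n)'=(2N-2)r^{2N-3}\big(F_{\lambda_n}(v_n)+\sigma_n\big)\ge0.$$
Fix $L\ge1$, and set $R:=L\rho_n$ and $h:=\tilde H_n(R)$. For large $n$ we have $\tilde H_n(\rho_n)\ge\frac12F_0(\delta)$, and so
\begin{equation}\label{hlow}
h\ge c_\delta L^{-(2N-2)},\qquad\tilde H_n\ge c\,h\ \text{ on }[R,3R].
\end{equation}

For $r\ge R$ we have $|v_n|\le1$, hence $|v_n|\le C|u_n|$. Also $\frac1p|u_n|^p\le h+\lambda_n\le2h$ there, when $n$ is large. Therefore, for $r\ge R$,
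$$\max\{F_{\lambda_n}(v_n),\ v_nf_{\lambda_n}(v_n)\}\le|v_n|^p\le Ch^{1-2/p}u_n^2 .$$
Let $\chi$ be a cut-off function supported in $\{R\le|x|\le4R\}$, equal to $1$ on $A:=\{2R\le|x|\le3R\}$, with $|\nabla\chi|\le C/R$. Testing Eq.\eqref{dual} with $\chi^2v_n$ gives
$$\int_A|\nabla v_n|^2\,dx\le C(h^{1-2/p}+R^{-2})m_n.$$
Consequently
$$c\,hR^N\le\int_A\tilde H_n\,dx\le C(h^{1-2/p}+R^{-2})m_n+C\sigma_nR^N .$$
By Eq.\eqref{hlow}, $h$ stays away from $0$ as $n\to\infty$. So the terms containing $R^{-2}$ and $\sigma_n$ can be absorbed. Since $p>4$, we obtain for large $n$
$$m_n\ge c\,h^{2/p}R^N\ge c_\delta L^{N-\frac{4(N-1)}p}\rho_n^N\ge c_\delta L\rho_n^N .$$
Here $c_\delta$ does not depend on $L$, and $L$ is arbitrary. The lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thC}:}
(i) For $\Theta\ge M_{a_0}$ define
$$\kappa(\Theta):=\sup\Big\{\frac{m(u)}{I(u)}:\ u\text{ is a solution},\ I(u)\le\Theta\Big\}.$$
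It is finite by Lemma \ref{bounds}. Apply Lemma \ref{split} to a maximizing sequence. By Eq.\eqref{sum},
$$\sum_jm(w_j)\ge\kappa(\Theta)\sum_jI(w_j),\qquad\text{and}\qquad I(w_j)\le\Theta\ \text{ for all }j.$$
Hence one of the $w_j$ attains $\kappa(\Theta)$. Call it $w_\Theta$.

A solution with the same mass as $w_\Theta$ and a smaller energy would be admissible, and would have a larger quotient. So $w_\Theta$ is a least energy solution for the mass $a_\Theta:=m(w_\Theta)$. Moreover
$$a_\Theta=\kappa(\Theta)E_{a_\Theta}\ge\kappa(\Theta)M_{a_0}.$$

It remains to see that $\kappa(\Theta)\to\infty$ as $\Theta\to\infty$. Choose a point of $Z_n$ with $\lambda=1/n$, and let $u_n$ be the corresponding solution. By Lemma \ref{basic}(iii), $m(u_n)\ge c_0(n+1)$. By Lemma \ref{ratio}, $m(u_n)/I(u_n)\to\infty$. So the non-decreasing function $\kappa$ is unbounded.

(ii) Apply Lemma \ref{split} to a minimizing sequence for $E_a^G$. Suppose that some sequence $x_n^j$ is unbounded. Along a subsequence, there are then $\delta>0$ and points $y_n$ with $|u_n(y_n)|\ge\delta$, $|y_n|\to\infty$ and $y_n/|y_n|\to\omega$.

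Let $g_1,\dots,g_s\in G$ be such that the points $g_i\omega$ are distinct. The sequences $g_iy_n$ diverge from each other, and $|u_n(g_iy_n)|\ge\delta$. So each $g_iy_n$ stays at a bounded distance from the set $\{x_n^1,\dots,x_n^\ell\}$, which forces $s\le\ell$. Thus $\ell\ge\ell(G)$, and Eq.\eqref{sum} gives $E_a^G\ge\ell(G)M_{a_0}$. This contradicts the hypothesis.

All the sequences $x_n^j$ are therefore bounded, and $\ell=1$. A subsequence of $u_n$ converges in $L^2$ to a $G$-invariant solution of mass $a$. By Eq.\eqref{sum} it attains $E_a^G$.

(iii) By Lemma \ref{bounds}, $E_a\to\infty$ as $a\to\infty$. Suppose that there are solutions $u_n$ with $m(u_n)>a_0$ and $I(u_n)\to M_{a_0}$. In Lemma \ref{split} we then have $\ell=1$, $I(w_1)=M_{a_0}$ and $m(w_1)\ge a_0$. So $w_1$ is an energy ground state. By Proposition \ref{known}, after translations and a change of sign, $u_n\to u_0$ in $L^2$.

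Hence $m(u_n^-)\to0$, while $u_n^-\ne0$ by Theorem \ref{thA}(iii). Lemma \ref{basic}(i) gives $V(u_n^-)\to\infty$. This contradicts Eq.\eqref{energy}.\hfill$\Box$

\end{document}
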